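# Direct Detection Floors for Neutralinos at Linear Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In minimal supergravity, neutralino dark matter within reach of a 500 GeV linear collider must also produce signals in other experiments. We derive such a connection in the minimal supersymmetric standard model with arbitrary complex gaugino masses, at tree level and to all orders in $m_Z$. For a neutralino of any composition, the $Z$ coupling is bounded from below by the Higgsino fraction and the mass splitting, and hence by the collider production rate. We also find the exact minima of the spin-dependent and spin-independent cross sections over all gaugino masses and phases. For $\tan\beta\ne1$, they are non-zero if and only if $m_\chi>|\mu|\sin2\beta$. Over a large range of masses accessible at 500 GeV, present limits then leave only a nearly pure Higgsino with a splitting of about 1 GeV or less.

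## Introduction

A linear collider and an underground detector can study the same dark matter particle. It is therefore important to know when a signal in one guarantees a signal in the other. Feng [1], drawing on work with Matchev and Wilczek [2], found such a guarantee in minimal supergravity. There, every cosmologically preferred model accessible at 500 GeV is also visible in some other experiment. He suggested that similar statements should hold in other frameworks.

The obstacle is cancellation. With general parameters the scattering rate can vanish [3], and it is sensitive to CP phases [4]. For real parameters, the blind spots were classified in Refs. [5,6]. Approximate couplings and upper bounds on spin-dependent scattering were given in Ref. [7], and exact couplings for real Bino-Higgsino mixtures appear in Ref. [8]. Recent numerical studies confront light Bino-Higgsino dark matter [9,10] with the LZ limits [11].

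The work closest to ours is that of Martin [12]. He bounded Higgsino mass splittings numerically for two fixed ratios of real gaugino masses. He also showed, at leading order in $m_Z$, that a Bino-Wino cancellation cannot remove the couplings of the lightest Higgsino. His formulae contain the real, leading-order, Higgsino limit of our Eq. (7).

Here we assume no gaugino mass relation, no CP symmetry, no particular composition and no thermal history, and we do not expand in $m_Z$. We will first find an inequality between direct detection and collider observables. We will then minimize the scattering rates exactly over the four real parameters in $M_1$ and $M_2$. The resulting floors cannot be improved at fixed $m_\chi$, $|\mu|$ and $\tan\beta$, and we will see that scans over real parameters can miss them.

We work at tree level with decoupled squarks. Statements about spin-independent scattering also assume decoupled heavy Higgs bosons.

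## Neutralino Dark Matter

Let $S=\sin2\beta$ and $C=\cos2\beta$, with $\tan\beta>1$. Opposite rephasings of the gauginos and Higgsinos make $\mu>0$ and leave $M_1$ and $M_2$ complex. In the basis $(-\tilde B,\ \tilde W,\ c_\beta\tilde H_d-s_\beta\tilde H_u,\ s_\beta\tilde H_d+c_\beta\tilde H_u)$, the neutralino mass matrix is

$$
M=\begin{pmatrix}M_1&0&a_1&0\\0&M_2&a_2&0\\a_1&a_2&\mu S&-\mu C\\0&0&-\mu C&-\mu S\end{pmatrix},\qquad a_1=m_Zs_W,\quad a_2=m_Zc_W. \tag{1}
$$

The mass eigenstates are orthonormal vectors with $Mu_j=m_ju_j^*$ and $0<m_1\le\dots\le m_4$. Write $m=m_1=m_\chi$ and $u_1=(g_1,g_2,\xi,\eta)$, and define

$$
d=\mu^2-m^2,\qquad t_\pm=m\pm\mu S,\qquad z=a_1g_1+a_2g_2=|z|e^{i\phi}.
$$

The vector $e=(0,0,0,1)$ has $\|Me\|=\mu$. It is not an eigenvector of $M^\dagger M$, because $\mu C\neq0$. Thus $d>0$, and the last two rows of $Mu_1=mu_1^*$ have the unique solution

$$
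\xi=-\frac{mz^*+\mu Sz}{d},\qquad \eta=\frac{\mu Cz}{d}. \tag{2}
$$

Three quantities will concern us:

- The Higgsino fraction is $f=|\xi|^2+|\eta|^2$.
- The $Z$ coupling, usually written $|N_{13}|^2-|N_{14}|^2$, is $Q=C(|\xi|^2-|\eta|^2)+2S\,{\rm Re}(\xi^*\eta)$.
- The scalar Higgs coupling is $Y/v$, where $Y=v\,\partial m/\partial v=2\,{\rm Re}(z\xi)$.

Substituting Eq. (2) gives

$$
Q=-Cq,\qquad Y=-2qt,\qquad f=q\,\frac{d+2mt}{d}, \tag{3}
$$

where

$$
q=|z|^2/d,\qquad t=m+\mu S\cos2\phi\in[t_-,t_+]. \tag{4}
$$

The standard expressions for the spin-dependent (neutron) and spin-independent cross sections are

$$
\sigma_{\rm SD}=\frac{3G_F^2m_r^2}{2\pi}\,\Delta_n^2\,Q^2\simeq3.0\times10^{-38}\,{\rm cm}^2\ \frac{m_r^2}{m_N^2}\,Q^2, \tag{5}
$$

$$
\sigma_{\rm SI}=\frac{m_r^2}{\pi}\left(\frac{f_Nm_NY}{v^2m_h^2}\right)^2\simeq9.6\times10^{-48}\,{\rm cm}^2\ \frac{m_r^2}{m_N^2}\left(\frac{Y}{\rm GeV}\right)^2. \tag{6}
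$$

Here $m_r$ is the reduced mass and $v=246$ GeV. We take $f_N=0.30$ and $\Delta_n=\Delta u-\Delta d-\Delta s=-1.16$, the latter from the lattice values used in Ref. [10].

Our first result is that, **for all $M_1$, $M_2$ and $\mu$,**

$$
\big|\,|N_{13}|^2-|N_{14}|^2\big|\ \ge\ |\cos2\beta|\,\big(|N_{13}|^2+|N_{14}|^2\big)\,\frac{\bar m-m}{\bar m+m},\qquad \bar m=\max(m_2,\mu). \tag{7}
$$

To prove this, we may assume $f>0$. Set $N=d+2mt$ and $r=q/f=d/N$. Since $N\le(\mu+m)^2$, we have $r\ge(\mu-m)/(\mu+m)$.

Next, expanding $e$ in mass eigenstates gives

$$
\mu^2=\|Me\|^2\ge m^2|\eta|^2+m_2^2\,(1-|\eta|^2).
$$

By Eq. (2) and $f\le1$,

$$
1-|\eta|^2\ \ge\ \frac{|\xi|^2}{f}=\frac{|m+\mu Se^{2i\phi}|^2}{N}\ \ge\ \frac{t^2}{N}.
$$

It follows that $r\ge(m_2^2-m^2)\,t^2/N^2$. But $t/N=(1-r)/2m$, so $4m^2r\ge(m_2^2-m^2)(1-r)^2$. This rearranges to $m^2(1+r)^2\ge m_2^2(1-r)^2$, which gives $r\ge(m_2-m)/(m_2+m)$ and completes the proof.

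The coefficient $|\cos2\beta|$ is optimal for every $\beta$. For real $M_1=M_2\to\infty$, one has $f\to1$, $m_2-m\simeq m_Z^2/M_1$ and $q\simeq m_Z^2/(2\mu M_1)$ [12]. The ratio of the two sides of Eq. (7) then tends to one.

## Minimal Scattering Rates

Equation (7) loses its force when $f$ is small. This can happen even for light Higgsinos, if the Bino and Wino terms in $z$ cancel. What limits the cancellation is that the dark matter must be the *lightest* neutralino. We now express this requirement as a single quadratic inequality.

Introduce the Zino and photino amplitudes

$$
\zeta_++i\zeta_-=s_Wg_1+c_Wg_2=z/m_Z,\qquad \gamma_++i\gamma_-=c_Wg_1-s_Wg_2,
$$

with $\zeta_\pm$ and $\gamma_\pm$ real. With sums running over the two signs, Eqs. (3) and (4) become

$$
q=\frac{m_Z^2}{d}\sum\zeta_\pm^2,\qquad Y=-\frac{2m_Z^2}{d}\sum t_\pm\zeta_\pm^2,\qquad f=\sum\nu_\pm\zeta_\pm^2, \tag{8}
$$

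where $\nu_\pm=m_Z^2(d+2mt_\pm)/d^2$. Define also

$$
k=\cot2\theta_W,\qquad A_\pm=1+\frac{t_\pm}{2m}\,\frac{m_Z^2}{d},\qquad B_\pm=1-\frac{t_\pm}{2m}\,\frac{m_Z^2}{d+m_Z^2}.
$$

Consider any solution of $Mu=mu^*$ with $0<m<\mu$ and $g_1g_2\ne0$. **It is the lightest state if and only if**

$$
G\equiv\sum t_\pm\left(A_\pm\zeta_\pm^2+2k\,\zeta_\pm\gamma_\pm-B_\pm\gamma_\pm^2\right)\ \ge\ 0. \tag{9}
$$

To see this, note that $m$ is the smallest mass exactly when $F(w)=\|Mw\|^2-m^2\|w\|^2\ge0$ for all $w$. Adding a multiple of $u$ to $w$ leaves $F$ unchanged, so we may take $w=(0,w_2,\xi',\eta')$. If $w_2=0$, then $F=d\|w\|^2+m_Z^2|\xi'|^2\ge0$. Otherwise we rescale so that $w_2=g_2$.

Let $z_i=a_ig_i$. Using $M_2g_2=mg_2^*-a_2\xi$, we find

$$
\begin{aligned}F={}&a_1^2|\xi'|^2+a_2^2|\xi'-\xi|^2+2m\,{\rm Re}[z_2(\xi'-\xi)]\\&+|z_2|^2+2\mu\,{\rm Re}[z_2^*(S\xi'-C\eta')]+d\,(|\xi'|^2+|\eta'|^2).\end{aligned}
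$$

Let $\xi_i$ and $\eta_i$ be given by Eq. (2) with $z\to z_i$, so that $\xi=\xi_1+\xi_2$. They satisfy $d(|\xi_2|^2+|\eta_2|^2)=|z_2|^2-2m\,{\rm Re}(z_2\xi_2)$. Completing squares then gives

$$
F=a_1^2|\xi'|^2+a_2^2|\xi'-\xi|^2+d|\xi'-\xi_2|^2+d|\eta'-\eta_2|^2-2m\,{\rm Re}(z_2\xi_1).
$$

The minimum over $\xi'$ and $\eta'$ is

$$
F_{\min}=\frac{a_1^2a_2^2|\xi|^2+d\,(a_1^2|\xi_2|^2+a_2^2|\xi_1|^2)}{d+m_Z^2}-2m\,{\rm Re}(z_2\xi_1).
$$

Since $\xi_i=-(t_+{\rm Re}\,z_i-it_-{\rm Im}\,z_i)/d$, its ingredients are

$$
|\xi|^2=\frac{m_Z^2}{d^2}\sum t_\pm^2\zeta_\pm^2,\qquad a_1^2|\xi_2|^2+a_2^2|\xi_1|^2=\frac{a_1^2a_2^2}{d^2}\sum t_\pm^2(\zeta_\pm^2+\gamma_\pm^2),
$$

$$
-{\rm Re}(z_2\xi_1)=\frac{m_Z^2s_W^2c_W^2}{d}\sum t_\pm(\zeta_\pm^2+2k\zeta_\pm\gamma_\pm-\gamma_\pm^2).
$$

Together these give $F_{\min}=2m\,m_Z^2s_W^2c_W^2\,G/d$, which proves Eq. (9).

There are now two cases. If $m\le\mu S$, then $t_-\le0$, and the state with $\gamma_-=1$ and $\zeta_\pm=\gamma_+=0$ satisfies Eq. (9). This is the photino blind spot $M_1=M_2=-m$ of Refs. [5,6], at which both cross sections vanish.

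If instead $m>\mu S$, then $0<t_\pm<2m$. With $R=1+m_Z^2/d$, we have

$$
A_\pm\le R,\qquad B_\pm\ge\max\Big(\frac1R,\ \frac{t_\mp}{2m}\Big),\qquad 1\le\frac{t_+B_+}{t_-B_-}\le\frac{t_+}{t_-}. \tag{10}
$$

The last relation follows from $B_+\le B_-$ and $t_+B_+-t_-B_-=(t_+-t_-)/R$. For $\lambda>1/(t_-B_-)$, define

$$
L_\pm=\lambda t_\pm B_\pm>1,\qquad \Psi_\pm(\lambda)=1+\lambda t_\pm A_\pm+\frac{(\lambda t_\pm k)^2}{L_\pm-1}.
$$

Our main result is that, **at fixed $m>\mu\sin2\beta$, $\mu$ and $\beta$, the infima over all complex $M_1$ and $M_2$ are**

$$
\inf|Q|=\frac{|C|\,m_Z^2/d}{\min_\lambda\max_\pm\,(\nu_\pm+\Psi_\pm)},\qquad
\inf|Y|=\frac{2m_Z^2/d}{\min_\lambda\max_\pm\,[(\nu_\pm+\Psi_\pm)/t_\pm]}. \tag{11}
$$

Both are positive, so $m=\mu\sin2\beta$ is the exact threshold for the existence of a floor.

We first show that these are lower bounds. If $g_i=0$, row $i$ of the eigenvalue equation gives $\xi=0$. Since $t_\pm\neq0$, Eq. (2) then gives $z=0$, and hence $u=0$. So $g_1g_2\neq0$, and Eq. (9) applies. Adding $\lambda G\ge0$ to $1-f=\sum(\zeta_\pm^2+\gamma_\pm^2)$ and maximizing over $\gamma_\pm$, we obtain

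$$
1-f\ \le\ \sum\Psi_\pm\zeta_\pm^2. \tag{12}
$$

Thus $1\le\sum(\nu_\pm+\Psi_\pm)\zeta_\pm^2$, and the lower bounds follow from Eq. (8).

For the converse, let $n=\sum[(1+\nu_\pm)\zeta_\pm^2+\gamma_\pm^2]$. Every point with $n=1$, $G\ge0$ and $g_1g_2\ne0$ is the lightest neutralino of some model: define $\xi$ and $\eta$ by Eq. (2), and set $M_i=(mg_i^*-a_i\xi)/g_i$. At points with $n=1$ and $g_1g_2=0$, one has $\zeta_\pm^2+2k\zeta_\pm\gamma_\pm-\gamma_\pm^2=0$ and so $G>0$. Such points are therefore limits of realized ones.

Now let $I>0$ be the infimum of $\sum\omega_\pm\zeta_\pm^2$ over all models, with $\omega_\pm=1$ or $\omega_\pm=t_\pm$. The quadratic form $P=I^{-1}\sum\omega_\pm\zeta_\pm^2-n$ is non-negative wherever $G\ge0$. We use the S-lemma [13]: if $P$ and $G$ are real quadratic forms, $G$ is positive somewhere, and $G\ge0$ implies $P\ge0$, then $P-\lambda G\ge0$ identically for some $\lambda\ge0$.

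Setting $\zeta_\pm=0$ shows that $L_\pm\ge1$. These inequalities are strict, because $\lambda kt_\pm\neq0$. Minimizing $P-\lambda G$ over $\gamma_\pm$ then gives $\nu_\pm+\Psi_\pm\le\omega_\pm/I$. This completes the proof of Eq. (11).

Particular choices of $\lambda$ give bounds in closed form. By Eq. (10), $\Psi_\pm\le R^2h(L_\pm)$, where

$$
h(L)=1+L+\frac{k^2L^2}{L-1}=\frac{1}{\sin^22\theta_W}\left(L+1+\frac{\cos^22\theta_W}{L-1}\right).
$$

First choose $\lambda$ so that $(L_+-1)(L_--1)=\cos^22\theta_W$. Then $h(L_\pm)=(L_++L_-)/\sin^22\theta_W\equiv1/Z$, with $Z<\frac12$. The condition on $\lambda$ becomes $4Z(1-Z)=(1-x'^2)\sin^22\theta_W$, where $x'=(L_+-L_-)/(L_++L_-)$. By Eq. (10), $0\le x'\le x\equiv\mu S/m$. Hence

$$
q\ \ge\ \frac{d}{d+2mt_++\dfrac{(d+m_Z^2)^2}{m_Z^2Z_0}},\qquad Z_0=\frac12\left[1-\sqrt{1-(1-x^2)\sin^22\theta_W}\right]. \tag{13}
$$

Next choose $L_-=2c_W^2$, where $h$ takes its minimum value $1/s_W^2$. Since $h(L)/L$ is decreasing, $h(L_+)\le t_+/(t_-s_W^2)$. Also $\nu_+/t_+\le\nu_-/t_-$, and so

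$$
|Y|\ \ge\ \frac{2t_-d}{d+2mt_-+\dfrac{(d+m_Z^2)^2}{m_Z^2s_W^2}}. \tag{14}
$$

Finally, choose $\lambda=4m/(t_+t_-)$. Then $L_\pm\ge2$ and $\lambda t_\pm\le4/(1-x)$, and Eq. (12) bounds the gaugino fraction:

$$
1-f\ \le\ q\left[\frac{2(1+x)}{1-x}+\frac{d}{m_Z^2}\left(1+\frac4{1-x}+\frac{16k^2}{(1-x)^2}\right)\right]. \tag{15}
$$

The role of CP violation is clearest for $m_Z^2/d\to0$ at fixed $m/\mu$ and $\beta$. In this limit $\nu_\pm+\Psi_\pm\to h(L_\pm)$ and $x'\to x$. The function $h$ is convex, and our first choice places $L_\pm$ at equal heights on opposite sides of its minimum. That choice is therefore optimal, and $\inf q\simeq Z_0m_Z^2/d$.

For real parameters, in contrast, a non-degenerate $u_1$ is real or imaginary. In the same limit, Eq. (9) then forbids destructive interference between $g_1$ and $g_2$, and the infimum is the pure Bino value $s_W^2m_Z^2/d$. Phases thus do more than interpolate between sign choices. They lower the floor on $\sigma_{\rm SD}$ by the factor $(Z_0/s_W^2)^2$, which is about $1/3$ at $x=0.6$.

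## Prospects for Supersymmetry Discovery

Equation (7) converts a collider signal directly into a scattering rate. Let $Q_{1j}=N_{13}N_{j3}^*-N_{14}N_{j4}^*$. For decoupled selectrons and $j>1$,

$$
\sigma(e^+e^-\to\chi_1\chi_j)=2\sigma_\nu\left[({\rm Im}\,Q_{1j})^2K(p_+,p_-)+({\rm Re}\,Q_{1j})^2K(p_-,p_+)\right].
$$

Here $p_\pm=(m_j\pm m)^2/s$ and $K(p,p')=(1+p/2)(1-p)^{1/2}(1-p')^{3/2}\le1$. The normalization is $\sigma_\nu=\sigma(e^+e^-\to\nu_\mu\bar\nu_\mu)$, with $2\sigma_\nu\simeq0.21$ pb at 500 GeV.

Unitarity of the mixing matrix gives $\sum_j|Q_{1j}|^2=f$. The total associated production rate $\sigma_{\rm LC}$ is therefore at most $2\sigma_\nu f$, and Eqs. (5) and (7) imply

$$
\sigma_{\rm SD}\ \ge\ 3.0\times10^{-38}\,{\rm cm}^2\ \frac{m_r^2}{m_N^2}\,\cos^22\beta\left(\frac{m_2-m}{m_2+m}\right)^2\left(\frac{\sigma_{\rm LC}}{2\sigma_\nu}\right)^2. \tag{16}
$$

This holds for every $M_1$, $M_2$ and $\mu$, on either side of the threshold $m=\mu S$.

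Equations (13) and (14) require no measured rate at all. Sample values are given in Table I, for $m_Z^2=8315\ {\rm GeV}^2$ and $s_W^2=0.231$. For the LZ limit [11] we use the approximation of Ref. [12], $\sigma_{\rm SI}<3\times10^{-48}\,{\rm cm}^2\,(m/100\ {\rm GeV})$ for $m\ge100$ GeV. This assumes that neutralinos make up the local halo.

**Table I.** Lower bounds from Eqs. (13) and (14) for $\tan\beta=10$, valid for all complex $M_1$ and $M_2$. Masses are in GeV and cross sections in cm².

| $m$ | $\mu$ | $\sigma_{\rm SD}\ge$ | $\sigma_{\rm SI}\ge$ | LZ limit on $\sigma_{\rm SI}$ |
|---|---|---|---|---|
| 100 | 250 | $9.4\times10^{-42}$ | $6.6\times10^{-47}$ | $3.0\times10^{-48}$ |
| 125 | 375 | $1.6\times10^{-42}$ | $1.7\times10^{-47}$ | $3.8\times10^{-48}$ |
| 200 | 300 | $1.5\times10^{-41}$ | $5.2\times10^{-46}$ | $6.0\times10^{-48}$ |
| 240 | 250 | $1.1\times10^{-41}$ | $9.3\times10^{-46}$ | $7.2\times10^{-48}$ |

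Now consider the entire region

$$
m\ge100\ {\rm GeV},\qquad m+\mu\le500\ {\rm GeV},\qquad \mu\le3m,\qquad \tan\beta\ge10. \tag{17}
$$

The second condition says that Higgsinos are within reach. It holds, in particular, whenever $e^+e^-\to\chi_1\chi_3$ is open at 500 GeV. Indeed, $\|Mw\|\ge\mu\|w\|$ on the two-dimensional Higgsino subspace, so $m_3\ge\mu$. The third condition is automatic for $m\ge125$ GeV.

Throughout this region, $|C|>0.98$, $S<0.1981$, $x<0.595$, $Z_0>0.132$, $m_r^2/m_N^2>0.98$ and $d\le1.25\times10^5\ {\rm GeV}^2$.

Suppose that *either* $\sigma_{\rm SD}\le1.5\times10^{-42}\ {\rm cm}^2$ *or* the LZ limit on $\sigma_{\rm SI}$ is satisfied. In the first case, Eq. (5) gives $q<0.0073$. In the second, Eq. (6) gives $|Y|<0.565\ {\rm GeV}\,(m/100\ {\rm GeV})^{1/2}$. Since $|Y|\ge2qt_-\ge0.81\,qm$, we again have $q<0.0073$. In both cases, then, $1/q>136$.

On the other hand, Eq. (13) implies

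$$
\frac1q\ \le\ \frac1d\left[(500\ {\rm GeV})^2+\frac{(d+m_Z^2)^2}{0.132\,m_Z^2}\right].
$$

The right side is convex in $d$. It is below 134 at both $d=2700\ {\rm GeV}^2$ and $d=1.25\times10^5\ {\rm GeV}^2$, and hence everywhere in between. It follows that $d<2700\ {\rm GeV}^2$, and so $x<0.224$.

Equation (15) now gives $1-f<0.0073\times8.7<0.07$. Equation (7) then gives $(\bar m-m)/(\bar m+m)<0.0079$, or $\bar m<1.016\,m$. Since $m\le250$ GeV, we conclude that

$$
f>0.93,\qquad m_2-m<4\ {\rm GeV}. \tag{18}
$$

With $\mu<1.016\,m$ we also have $t_->0.798\,m$. Equations (3) and (7) then give $|Y|\ge0.73\,(m_2-m)$, and the LZ limit sharpens the splitting to

$$
m_2-m<0.8\ {\rm GeV}\,\left(\frac{m}{100\ {\rm GeV}}\right)^{1/2}<1.3\ {\rm GeV}. \tag{19}
$$

Thus, **in the region of Eq. (17), for all gaugino masses and phases, either the scattering rate exceeds the present limit or the dark matter is a nearly pure, nearly degenerate Higgsino.** The spin-dependent version, Eq. (18), is unaffected by heavy Higgs exchange.

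The collider also has access to the exceptional region $m\le\mu S$. Let $\delta=\big||M_2|-m\big|$. The second row of the eigenvalue equation gives $\delta|g_2|\le a_2|\xi|$, and Eq. (2) gives $|\xi|\le t_+|z|/d$. Hence $|z_2|\le\kappa|z|$ and $|z_1|\le(1+\kappa)|z|$, where $\kappa=m_W^2t_+/(d\,\delta)$. Normalization then requires

$$
\frac1q\le\frac{(\mu+m)^2}{d}+\frac{d}{m_Z^2}\left[\frac{(1+\kappa)^2}{s_W^2}+\frac{\kappa^2}{c_W^2}\right]. \tag{20}
$$

At fixed $m$, $\mu$ and $\beta$, the $Z$ coupling can therefore approach zero only if $|M_2|\to m$. The lighter chargino mass is at most the norm of a column of its mass matrix, $(|M_2|^2+2m_W^2c_\beta^2)^{1/2}$. A neutralino hidden in this way is accompanied by a light chargino.

These results have three limitations. First, they are tree-level statements. One-loop corrections of up to 30% in $\sigma_{\rm SD}$ and 50% in $\sigma_{\rm SI}$ have been found for Bino-like neutralinos [10]. Loops may also cancel a small tree-level Higgsino amplitude [14], which would affect Eq. (19) most. Second, if neutralinos form only a fraction $\epsilon$ of the halo, the floors are unchanged but the experimental bounds on $Q$ and $Y$ weaken by $\epsilon^{-1/2}$. Third, no guarantee follows from light gauginos alone, since the floor vanishes once $\mu\ge m/\sin2\beta$.

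Within this scope, the connection between direct detection and linear colliders anticipated in Ref. [1] requires neither gaugino mass unification, nor CP conservation, nor thermal freeze-out. Equation (11) gives its exact strength.

## References

1. J. L. Feng, "Dark Matter Implications for Linear Colliders," hep-ph/0012277.
2. J. L. Feng, K. T. Matchev and F. Wilczek, Phys. Rev. D **63**, 045024 (2001).
3. V. Mandic, A. Pierce, P. Gondolo and H. Murayama, hep-ph/0008022.
4. T. Falk, A. Ferstl and K. A. Olive, hep-ph/9806413; hep-ph/9908311.
5. C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.
6. T. Han, F. Kling, S. Su and Y. Wu, arXiv:1612.02387.
7. T. Cohen, D. J. Phalen and A. Pierce, arXiv:1001.3408.
8. M. Badziak, M. Olechowski and P. Szczerbiak, arXiv:1701.05869.
9. X. Wang and M. Abdughani, arXiv:2602.14088.
10. Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.
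11. J. Aalbers *et al.* (LZ Collaboration), Phys. Rev. Lett. **135**, 011802 (2025).
12. S. P. Martin, "The curtain lowers on directly detectable higgsino dark matter," arXiv:2412.08958.
13. The lemma is due to V. A. Yakubovich; see I. Pólik and T. Terlaky, SIAM Review **49**, 371 (2007).
14. S. Bisal, A. Chatterjee, D. Das, S. A. Pasha and R. Puri, arXiv:2607.20588.
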